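\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oB}{\overline{B}}
\newcommand{\ok}{\overline{k}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title[Diophantine equations and a single specialization]{Diophantine equations over finitely generated domains by means of a single specialization}
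\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $A=\Z[z_1,\dots,z_r]$ be an integral domain containing $\Z$, whose generators may be algebraic or transcendental. This paper concerns the Thue equation $F(x,y)=\delta$ and the hyper- and superelliptic equations $F(x)=\delta y^m$, with coefficients and unknowns $x,y$ in $A$. B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} bounded effectively the sizes of the solutions, and the exponent $m$, in terms of a presentation of $A$ and of the coefficients.

We give a simpler proof of their three theorems. It specializes a transcendence basis only once, at roots of unity, and it treats all the equations together. The bounds also improve. In particular, an exponent that was exponential in $r$ becomes polynomial in $r$.

We first recall the history. Over $\Z$, effective bounds for the solutions are due to Baker \cite{Ba1,Ba2}, and for the exponent to Schinzel and Tijdeman \cite{ST}. Gy\H{o}ry \cite{Gy83,Gy84} introduced effective specializations and used them to treat Thue equations over certain domains with transcendental elements. Brindza \cite{Br} and V\'egs\H{o} \cite{Ve} did the same for $F(x)=\delta y^m$. Evertse and Gy\H{o}ry \cite{EG}, working on unit equations, reached arbitrary finitely generated domains by bringing in a theorem of Aschenbrenner \cite{As}. Their monograph \cite{EGbook} gives an account of the method and its applications.

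The proof in \cite{BEG} rests on about a dozen lemmas from \cite{EG}. It embeds $A$ in a domain built from a primitive element, and measures elements by their coordinates in the power basis. Degrees are bounded by genus estimates and three theorems of Schmidt \cite{Sch} and Mason \cite{Ma} over function fields. Heights are bounded by specializing at all suitable integer points of a box, applying the three corresponding theorems over number fields, and interpolating.

We keep the outer plan of \cite{Gy83,EG,BEG}: degrees come from function fields in one variable, heights from number fields, and Aschenbrenner's theorem leads back to $A$. Within this plan we make three changes.
\begin{enumerate}
\item A solution is recorded by a few traces. These are rational functions of the transcendence basis, and the elementary inequalities for heights suffice to estimate them.
\item A polynomial of known degree can be read off from its value at one point whose coordinates are roots of unity. This form of Kronecker's substitution replaces the family of specializations and the interpolation lemmas.
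\item For each field that occurs we keep track only of its degree and of the primes where it may ramify. One short argument, valid for number fields and function fields alike, then reduces all our equations to $u+v=1$. This replaces the six theorems just mentioned.
\end{enumerate}
The identities used in (3) are Siegel's \cite{Si26,Si29}. The use of unramified radical extensions is the idea of Chevalley and Weil; see Bilu \cite{Bi} for its role in effective results.

Besides standard facts on heights, ramification and regulators, we quote Koll\'ar's effective Nullstellensatz, Aschenbrenner's theorem, a bound for integer solutions of linear systems, and the bound of Gy\H{o}ry and Yu for $S$-unit equations over number fields. To bound $m$ when $y$ is algebraic we quote, as \cite{BEG} does, the Schinzel--Tijdeman theorem over number fields. Each of these is stated where it is used. No result from \cite{BEG}, \cite{EG} or \cite{EGbook} is assumed.

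\section{Results}

\subsection{Notation}
Let $r\geq 1$ and write
\[
A=\Z[z_1,\dots,z_r]=\Z[X_1,\dots,X_r]/(f_1,\dots,f_t),
\]
where $z_i$ is the class of $X_i$. A \emph{representative} of $\alpha\in A$ is a polynomial $\tilde\alpha\in\Z[X_1,\dots,X_r]$ in the class $\alpha$. For a non-zero polynomial $P$ with integer coefficients, $\deg P$ is the total degree and $h(P)$ is the logarithm of the largest absolute value of a coefficient. Its \emph{size} is $s(P):=\max(1,\deg P,h(P))$, and $s(0):=1$.

We are given $a_0,\dots,a_n\in A$ and $\delta\in A\setminus\{0\}$, with representatives $\tilde a_0,\dots,\tilde a_n,\tilde\delta$. We fix $d\geq1$ and $h\geq1$ such that
\[
\deg P\leq d,\quad h(P)\leq h\qquad\text{for all non-zero }P\in\{f_1,\dots,f_t,\tilde a_0,\dots,\tilde a_n,\tilde\delta\}.
\]
All constants implied by the symbol $O$ are absolute and effectively computable.

\subsection{Thue equations}
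Let $F=a_0X^n+a_1X^{n-1}Y+\dots+a_nY^n$ have degree $n\geq3$ and non-zero discriminant, and consider
\begin{equation}\label{thue}
F(x,y)=\delta\qquad\text{in }x,y\in A.
\end{equation}

\begin{theorem}\label{T1}
If $x,y$ satisfy \eqref{thue}, then they have representatives with
\[
s(\tilde x),\,s(\tilde y)\leq\exp\big((nd)^{O(r^3)}h\big).
\]
\end{theorem}

This contains \cite[Theorem 2.1]{BEG}, where the bound is $\exp\big(n!(nd)^{\exp O(r)}(h+1)\big)$. As observed there, such a bound allows one to list all solutions, by testing finitely many pairs of polynomials with an ideal membership algorithm.

\subsection{Hyper- and superelliptic equations}
Let now $F=a_0X^n+\dots+a_n$ have degree $n\geq2$ and non-zero discriminant, let $m\geq2$, and consider
\begin{equation}\label{super}
F(x)=\delta y^m\qquad\text{in }x,y\in A.
\end{equation}

\begin{theorem}\label{T2}
Suppose that $m\geq3$ or $n\geq3$. If $x,y$ satisfy \eqref{super}, then they have representatives with
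\[
s(\tilde x),\,s(\tilde y)\leq\exp\big((m\log m)^2(nd)^{O(r^3)}h\big).
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $x,y$ satisfy \eqref{super}, where $y$ is neither $0$ nor a root of unity. Then
\begin{align}
m&\leq\exp\big((nd)^{O(r^3)}h\big)&&\text{if $y$ is algebraic over $\Q$},\label{m-alg}\\
m&\leq(nd)^{O(r^2)}&&\text{if $y$ is transcendental over $\Q$}.\label{m-tr}
\end{align}
\end{theorem}

These contain \cite[Theorems 2.2 and 2.3]{BEG}, which have $m^3$ in place of $(m\log m)^2$, $h+1$ in place of $h$, and $\exp O(r)$ as the exponent of $nd$ throughout.

\section{A reduction}\label{S-red}

We fix a solution $x,y$ of one of our equations, and put
\[
\La:=(nd)^{r^2}.
\]
For the Thue equation we set $m:=2$, so that the estimates take the same form in all cases. For \eqref{super} we assume $m\geq3$ or $n\geq3$, as we may since Theorem \ref{T3} is trivial for $m=2$.

We may assume $a_0\neq0$ in \eqref{thue} as well. Indeed, $F(1,c)\neq0$ for some $c\in\{0,\dots,n\}$, and we can pass to the form $F(X,Y+cX)$ and the solution $x,\,y-cx$. This increases $h$ by $O(n\log n)$, which does not affect Theorem \ref{T1}. In the Thue case we write $F(X)$ for $F(X,1)$.

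Let $K$ be the quotient field of $A$. Number the generators so that $z_1,\dots,z_q$ is a transcendence basis of $K$, where $q=0$ is allowed. Identify $X_i$ with $z_i$ for $i\leq q$, and put
\[
A_0:=\Z[z_1,\dots,z_q],\quad K_0:=\Q(z_1,\dots,z_q),\quad D:=[K:K_0],\quad \Yv:=(X_{q+1},\dots,X_r).
\]
Then $K=K_0[\Yv]/(f_1,\dots,f_t)$. So the common zeros of $f_1,\dots,f_t$, as polynomials in $\Yv$, are the $D$ conjugates of $(z_{q+1},\dots,z_r)$ over $K_0$. B\'ezout's inequality gives $D\leq d^r\leq\La$.

Let $\|P\|$ denote the sum of the absolute values of the coefficients of a polynomial $P$. Call a polynomial with integer coefficients \emph{small} if $\deg P\leq\La^{O(1)}$ and $\log\|P\|\leq\La^{O(1)}h$. The $f_i$, the $\tilde a_i$ and $\tilde\delta$ are small. Since $\|\cdot\|$ is subadditive and submultiplicative, a product of $\La^{O(1)}$ small polynomials is small, and so is a determinant of order $\La^{O(1)}$ with small entries. A divisor $P$ of a non-zero small polynomial $G$ in $l\leq r+1$ variables is small too, by Mahler's inequality $\|P\|\leq2^{l\deg G}\|G\|$; see \cite[\S1.6]{BG}.

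Let $\GG$ be the set of non-zero elements among
\[
z_1,\dots,z_r,\quad a_0,\dots,a_n,\quad\delta,\quad\Res(F,F').
\]
Recall that the resultant $\Res(P,P')$ is, up to sign, the leading coefficient of $P$ times its discriminant. Thus $a_0$, $\delta$ and $\Res(F,F')$ belong to $\GG$. For $\beta\in\GG$ let $P_\beta\in A_0[W]$ be an irreducible polynomial with $P_\beta(\beta)=0$.

\begin{lemma}\label{L-elim}
Each $P_\beta$ is small, as a polynomial in $z_1,\dots,z_q,W$.
\end{lemma}

\begin{proof}
Koll\'ar's theorem \cite{Ko} says the following. Let $a\geq3$ and $l\geq2$. If polynomials $p_j$ of degree at most $a$, in at most $l$ variables over a field, have no common zero over its algebraic closure, then $\sum g_jp_j=1$ for some polynomials $g_j$ over that field with $\deg(g_jp_j)\leq a^l$.

The element $\beta$ has a small representative $\tilde\beta$ of degree at most $2nd$; for the resultant, use Sylvester's determinant. Put $f_0:=W-\tilde\beta$ and view $f_0,\dots,f_t$ as polynomials in $\Yv$ over the field $K_0(W)$. They have no common zero, since at a common zero of $f_1,\dots,f_t$ the value of $\tilde\beta$ is algebraic over $K_0$. Hence $\sum_{j=0}^tg_jf_j=1$ is solvable with $\deg_{\Yv}(g_jf_j)\leq(2nd)^{r+1}$.

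Comparing coefficients of the monomials in $\Yv$, we get a solvable system of $\La^{O(1)}$ linear equations for the coefficients of the $g_j$. Its matrix has small entries in $A_0[W]$. Let $G$ be a non-zero minor of the largest possible order. Then $G$ is small, and by Cramer's rule there is a solution with $Gg_j\in A_0[W,\Yv]$ for all $j$. Substituting $\Yv=(z_{q+1},\dots,z_r)$ and $W=\beta$ in $G=\sum(Gg_j)f_j$ gives $G(\beta)=0$. So $P_\beta$ divides $G$ in $A_0[W]$.
\end{proof}

By the lemma, the non-zero polynomial
\[
g:=\prod_{\beta\in\GG}P_\beta(0)\Res(P_\beta,P_\beta')\in A_0
\]
is small. Put $B:=A_0[g^{-1}]$, and let $\oB$ be the integral closure of $B$ in an algebraic closure $\oK$ of $K$. The leading coefficients of the $P_\beta$ divide $g$, so $A\subseteq\oB$.

By adjoining $z_{q+1},\dots,z_r$ one at a time, we obtain a basis $\omega_1,\dots,\omega_D$ of $K/K_0$ consisting of monomials of degree less than $D$ in these elements. Write $\Tr$ for the trace from $K$ to $K_0$, and let
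\[
\TT:=\{\Tr(\omega_i\omega_j),\ \Tr(x\omega_i),\ \Tr(y\omega_i)\ :\ 1\leq i,j\leq D\}.
\]
Since $B$ is integrally closed, $\TT\subseteq B$. By the height of a fraction $a/a'$ in lowest terms we mean $\log\max(|a|,|a'|)$.

\begin{proposition}\label{P-main}
There are an integer $E\geq0$ and a power $N$ of $2$, both at most $\La^{O(1)}$, with the following properties.

\emph{(i)} The elements $g$ and $g^E\tau$ $(\tau\in\TT)$ are polynomials in $\Q[z_1,\dots,z_q]$ of degree less than $N$ in each variable.

\emph{(ii)} The coefficients of the $g^E\tau$ have heights at most $\exp\big((m\log m)^2\La^{O(r)}h\big)$.
\end{proposition}

Sections \ref{S-units}--\ref{S-height} contain the proof. To return from the traces to $A$ we use the next lemma, in the way introduced in \cite{EG}.

\begin{lemma}\label{L-asch}
Let $p_0,\dots,p_l\in\Z[X_1,\dots,X_r]$ have sizes at most $\sigma$, and let $p_0\in(p_1,\dots,p_l)$. Then $p_0=\sum_{j=1}^l g_jp_j$ with $g_j\in\Z[X_1,\dots,X_r]$ of sizes at most $(2\sigma)^{2^{O(r^2)}}$.
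\end{lemma}

\begin{proof}
Aschenbrenner \cite[Theorem A]{As} proved that there are such $g_j$ of degrees at most $(2\sigma)^{2^{O(r^2)}}$. Their coefficients solve a system of $(2\sigma)^{2^{O(r^2)}}$ linear equations, with integer entries of absolute value at most $\exp\sigma$. Discard dependent equations. By \cite{BFRT}, a system of independent linear equations over $\Z$ which has an integer solution has one bounded by the largest absolute value of a maximal minor of the augmented matrix. This gives the bound for the $h(g_j)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\Xi:=\exp\big((m\log m)^2\La^{cr}h\big)$, with $c$ a sufficiently large absolute constant. Together the polynomials $g^E\tau$ have at most $3D^2N^q\leq\Xi$ coefficients, each of height at most $\Xi$. Let $a$ be the product of their denominators. Then the $ag^E\tau$ lie in $A_0$ and have sizes at most $\Xi^{O(1)}$.

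Write $x=\sum_jc_j\omega_j$ with $c_j\in K_0$. Then
\[
\sum_{j=1}^D\Tr(\omega_i\omega_j)\,c_j=\Tr(x\omega_i)\qquad(i=1,\dots,D),
\]
and this system is non-singular because $K/K_0$ is separable. Multiply it by $ag^E$ and apply Cramer's rule. We get $Qx=\sum_jQ_j\omega_j$, where $Q,Q_j\in A_0$ have sizes at most $\Xi^{O(1)}$ and $Q\neq0$. So $Qx$ has a representative $P$ of size at most $\Xi^{O(1)}$.

Since $x\in A$, we have $P\in(Q,f_1,\dots,f_t)$. Lemma \ref{L-asch} gives $P=\tilde xQ+\sum_jg_jf_j$ with
\[
\log s(\tilde x)\leq2^{O(r^2)}\log\Xi\leq(m\log m)^2(nd)^{O(r^3)}h.
\]
As $A$ is a domain and $Q\neq0$, the polynomial $\tilde x$ represents $x$. The same argument applies to $y$.
\end{proof}

\section{Exceptional units}\label{S-units}

In this section $\fo$ is either $\Z$ or a polynomial ring $C[T]$ over an algebraically closed field $C$ of characteristic $0$. Let $k$ be its quotient field, and $h(\cdot)$ the absolute logarithmic height on $\ok$. Thus for $k=C(T)$ and $\alpha$ in a finite extension $L$ of $k$, the height $h(\alpha)$ is the number of poles of $\alpha$ in $L$, counted with multiplicity, divided by $[L:k]$. In both cases conjugates over $k$ have the same height, and
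\[
h(\alpha^l)=|l|h(\alpha),\qquad h\Big(\prod_{i=1}^l\alpha_i\Big)\leq\sum_{i=1}^lh(\alpha_i),\qquad h\Big(\sum_{i=1}^l\alpha_i\Big)\leq\sum_{i=1}^lh(\alpha_i)+\log l.
\]
Also, a zero of a non-zero polynomial $\sum c_iX^i$ has height at most $\sum h(c_i)+\log2$.

Fix a non-zero $b\in\fo$. Let $\Omega\subseteq\ok$ be the maximal extension of $k$ that is unramified at all primes of $\fo$ not dividing $b$, and let $\EE$ be the integral closure of $\fo[b^{-1}]$ in $\Omega$. We call $u$ an \emph{exceptional unit} if $u$ and $1-u$ both lie in $\EE^*$. We need two standard facts on ramification.
\begin{itemize}
\item[(a)] If $P\in\EE[X]$ has its leading coefficient and discriminant in $\EE^*$, then its zeros lie in $\EE$ and their differences lie in $\EE^*$.
\item[(b)] Let $\fp$ be a prime of a finite extension $L$ of $k$, and let $\alpha\in L^*$. If $\ord_\fp m=0$ and $m\mid\ord_\fp\alpha$, then $L(\alpha^{1/m})/L$ is unramified at $\fp$.
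\end{itemize}

Suppose that we are given a ring homomorphism $\vp_0:B\to\EE$. Put $M:=[k(\vp_0(B)):k]$, and let $H\geq1$ bound the heights of the images under $\vp_0$ of the coefficients of all the $P_\beta\in A_0[W]$. Since $\oB$ is integral over $B$, the map $\vp_0$ extends to a homomorphism $\oB\to\ok$. The letter $\vp$ will denote any such extension.

\begin{lemma}\label{L-data}
\emph{(i)} We have $\vp(A)\subseteq\EE$ and $\vp(\GG)\subseteq\EE^*$. The zeros $\theta_1,\dots,\theta_n$ of $\vp(F)$ lie in $\EE$, and $\theta_i-\theta_j\in\EE^*$ for $i\neq j$.

\emph{(ii)} The elements of $\vp(\GG)$ and the $\theta_i$ have heights at most $\La^{O(1)}H$.

\emph{(iii)} The field $L:=k(\vp(A))$ has degree at most $DM$ over $k$.
\end{lemma}

\begin{proof}
For $\beta\in\GG$, the leading coefficient, constant term and discriminant of $P_\beta$ divide $g$, so $\vp_0$ maps them into $\EE^*$. By (a), the zero $\vp(\beta)$ of $\vp_0(P_\beta)$ lies in $\EE$. It divides the constant term, so it is a unit. In particular $\vp(A)\subseteq\EE$, and (a) applies to $\vp(F)$. This proves (i).

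Part (ii) is the bound for the height of a zero, applied first to the $\vp_0(P_\beta)$ and then to $\vp(F)$.

For (iii), choose a $\Z$-linear combination $\alpha$ of $z_1,\dots,z_r$ with $L=k(\vp(\alpha))$. The monic minimal polynomial of $\alpha$ over $K_0$ has degree at most $D$ and coefficients in $B$. So $\vp(\alpha)$ has degree at most $D$ over $k(\vp_0(B))$.
\end{proof}

\begin{lemma}\label{L-trace}
If $h(\vp(x)),h(\vp(y))\leq V$ for every $\vp$, then $h(\vp_0(\tau))\leq\La^{O(1)}(H+V)$ for all $\tau\in\TT$.
\end{lemma}

\begin{proof}
We have $\tau=\Tr\alpha$, where $\alpha$ is a product of at most $2D$ factors taken from $x,y,z_1,\dots,z_r$. Extend the $K_0$-embeddings of $K$ to automorphisms $\sigma_1,\dots,\sigma_D$ of $\oK$. They preserve $\oB$, so each $\vp\sigma_j$ is again an extension of $\vp_0$. Now apply the height inequalities and Lemma \ref{L-data}(ii) to $\vp_0(\tau)=\sum_j\vp\sigma_j(\alpha)$.
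\end{proof}

\begin{proposition}\label{P-units}
Assume that $m\in\EE^*$. Let $U\geq0$ bound the heights of the exceptional units of degree at most $\nu:=2m^2n^3DM$ over $k$. Then for every $\vp$,
\[
h(\vp(x)),\,h(\vp(y))\leq m\La^{O(1)}(H+U).
\]
\end{proposition}

The proof takes up the rest of this section. We fix $\vp$ and write $x,y,a_0,\delta$ for their images under $\vp$.

\subsection{Thue equations}
The following lemma will serve for superelliptic equations as well.

\begin{lemma}\label{L-siegel}
Let $l\geq3$, and let $\xi,\eta,\rho_1,\dots,\rho_l\in\EE$ be such that $\gamma:=\prod_i(\xi-\rho_i\eta)$ and the differences $\rho_i-\rho_j$ $(i\neq j)$ lie in $\EE^*$. Suppose that the point $(\xi:\eta)$ and any three of the $\rho_i$ generate a field of degree at most $\nu$ over $k$. Then
\[
h(\xi),\,h(\eta)=O\big(1+U+h(\gamma)+\max_ih(\rho_i)\big).
\]
\end{lemma}

\begin{proof}
The elements $\lambda_i:=\xi-\rho_i\eta$ divide $\gamma$, so they are units. For distinct indices $i,j,p$ we have Siegel's identity
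\[
\frac{(\rho_j-\rho_p)\lambda_i}{(\rho_i-\rho_p)\lambda_j}+\frac{(\rho_i-\rho_j)\lambda_p}{(\rho_i-\rho_p)\lambda_j}=1 .
\]
Its first term is therefore an exceptional unit of degree at most $\nu$. So every $h(\lambda_i/\lambda_j)$ satisfies the asserted bound. So does $h(\lambda_i)$, because $\lambda_i^l=\gamma\prod_j(\lambda_i/\lambda_j)$. Finally, $\eta=(\lambda_1-\lambda_2)/(\rho_2-\rho_1)$ and $\xi=\lambda_1+\rho_1\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-units} for equation \eqref{thue}]
Apply Lemma \ref{L-siegel} to $\prod_i(x-\theta_iy)=\delta/a_0$. The fields in question have degree at most $n^3$ over $L$, and Lemma \ref{L-data} supplies the other hypotheses and the heights.
\end{proof}

\subsection{Hyper- and superelliptic equations}
The equation now reads $\prod_i(x-\theta_i)=(\delta/a_0)y^m$. It gives at once
\begin{equation}\label{x-to-y}
mh(y)\leq nh(x)+\La^{O(1)}H .
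\end{equation}
We claim that
\begin{equation}\label{roots}
x-\theta_i=\xi_i^m\quad\text{with }\xi_i\in\EE\qquad(i=1,\dots,n).
\end{equation}
We may suppose $x\neq\theta_i$. Let $\fp$ be a prime of $L(\theta_1,\dots,\theta_n)\subseteq\Omega$ lying above a prime of $\fo[b^{-1}]$. Then $\ord_\fp(x-\theta_i)\geq0$. If this order is positive, then $\ord_\fp(x-\theta_j)=0$ for $j\neq i$, because $\theta_i-\theta_j$ is a unit; hence $\ord_\fp(x-\theta_i)=m\ord_\fp y$. So by (b), any $m$-th root of $x-\theta_i$ lies in $\Omega$. It is integral over $\EE$, which proves \eqref{roots}.

\begin{proof}[Proof of Proposition \ref{P-units} for equation \eqref{super}]
By \eqref{x-to-y} it suffices to bound $h(x)$.

Let $m\geq3$, and let $\rho_1,\dots,\rho_m$ be the $m$-th roots of unity. By (a) they lie in $\EE$ and their differences are units. We have
\[
\prod_{i=1}^m(\xi_1-\rho_i\xi_2)=\theta_2-\theta_1 .
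\]
The point $(\xi_1:\xi_2)$ has degree at most $m$ over $L(\theta_1,\theta_2)$. Together with all the $\rho_i$ it therefore generates a field of degree at most $m^2n^2DM$ over $k$. Lemma \ref{L-siegel} gives $h(\xi_1)\leq\La^{O(1)}(H+U)$, and $x=\theta_1+\xi_1^m$ satisfies the required bound.

Let $m=2$, so that $n\geq3$. For $i\neq j$ the elements $\xi_i\pm\xi_j$ are units, since their product is $\theta_j-\theta_i$. Hence
\[
u_\pm:=\frac{\xi_1\pm\xi_2}{\xi_1-\xi_3}=1+\frac{\xi_3\pm\xi_2}{\xi_1-\xi_3}
\]
are exceptional units. Their degrees over $k$ are at most $8n^3DM=\nu$, so $h(u_\pm)\leq U$. The bound for $h(x)$ now follows from
\[
4x-2\theta_1-2\theta_2=(\xi_1+\xi_2)^2+(\xi_1-\xi_2)^2=(\theta_2-\theta_1)\Big(\frac{u_+}{u_-}+\frac{u_-}{u_+}\Big).\qedhere
\]
\end{proof}

\section{Bounding the degree}\label{S-degree}

Here we take $\fo=C[T]$. The next lemma is a form of the inequality of Stothers \cite{Sto} and Mason \cite{Ma}, proved by the Riemann--Hurwitz formula as in Silverman \cite{Sil}.

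\begin{lemma}\label{L-abc}
Suppose that each of $u$ and $1-u$ has the form $\varepsilon\xi^l$ with $\varepsilon\in\EE^*$, $\xi\in\EE$ and $l\geq3$. Then $h(u)\leq3\deg b$. In particular, this bound holds for all exceptional units.
\end{lemma}

\begin{proof}
We may assume $u\notin C$. Take a finite extension of $k$ inside $\Omega$ containing all the elements involved, say of degree $e$ and genus $\gamma$. Let $\Sigma$ consist of $\infty$ and the zeros of $b$, and let $S$ be the set of places above $\Sigma$. The function $T$ has degree $e$ and is unramified outside $S$, so the Riemann--Hurwitz formula gives
\[
2\gamma-2+|S|=e(|\Sigma|-2)\leq e\deg b .
\]
The function $u$ has degree $eh(u)$. If $Z$ is the set of places where it takes one of the values $0,1,\infty$, the same formula gives $eh(u)\leq2\gamma-2+|Z|$. Outside $S$ there are no poles of $u$, and the zeros of $u$ and $1-u$ have order at least $3$. Hence $|Z|\leq|S|+\frac23eh(u)$, and so $\frac13eh(u)\leq e\deg b$.
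\end{proof}

\begin{proof}[Proof of Proposition \ref{P-main}(i)]
If $q=0$, take $E=0$ and $N=1$. Otherwise fix $i\leq q$, and let $C_i$ be the algebraic closure in $\oK$ of $\Q(z_j:j\leq q,\ j\neq i)$. We apply Section \ref{S-units} with $\fo=C_i[z_i]$, $\ok=\oK$, $b=g$, and $\vp_0$ the inclusion. Then $m\in\EE^*$, and by Lemmas \ref{L-elim} and \ref{L-abc} we can take $H,U\leq\La^{O(1)}$. We claim that for every $\vp$,
\begin{equation}\label{geom}
h(\vp(x)),\ mh(\vp(y))\leq\La^{O(1)} .
\end{equation}
For $m=2$, which includes the Thue case, this is Proposition \ref{P-units}. For $m\geq3$ put $u:=(\vp(x)-\theta_1)/(\theta_2-\theta_1)$. By \eqref{roots} we have $u=\xi_1^m/(\theta_2-\theta_1)$ and $1-u=\xi_2^m/(\theta_1-\theta_2)$. So $h(u)\leq3\deg g$ by Lemma \ref{L-abc}, and \eqref{geom} follows from Lemma \ref{L-data}(ii) and \eqref{x-to-y}.

Write a non-zero $\tau\in\TT$ as $P/Q$ with coprime $P,Q\in\Q[z_1,\dots,z_q]$. By Gauss's lemma these stay coprime in $C_i[z_i]$. So Lemma \ref{L-trace} gives
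\[
\max(\deg_{z_i}P,\deg_{z_i}Q)=h(\tau)\leq E
\]
for a positive integer $E\leq\La^{O(1)}$ independent of $i$ and $\tau$. In particular, each irreducible factor of $Q$ has multiplicity at most $E$. It also divides $g$, since $\tau\in B$. Hence $Q$ divides $g^E$, and $g^E\tau$ is a polynomial of degree at most $E(1+\deg g)$ in each variable. Take for $N$ the least power of $2$ exceeding this number.
\end{proof}

\begin{proof}[Proof of \eqref{m-tr}]
If $y\in C_i$, then all conjugates of $y$ over $K_0$ lie in $C_i$, so its monic minimal polynomial over $K_0$ does not involve $z_i$. As $y$ is transcendental, there is therefore an $i\leq q$ with $y\notin C_i$. Over $k=C_i(z_i)$ the element $y$ has degree at most $D$ and at least one pole, so $h(y)\geq1/D$. Now \eqref{geom}, with $\vp$ the inclusion, gives $m\leq\La^{O(1)}$.
\end{proof}

\section{A specialization}\label{S-spec}

From now on $\fo=\Z$. With $N$ as just found, put $M:=N^q$, choose $\zeta\in\oQ$ with $\zeta^M=-1$, and let
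\[
\pv:=\big(\zeta,\zeta^N,\dots,\zeta^{N^{q-1}}\big).
\]
For $q=0$ this is the empty tuple. Since $M$ is a power of $2$, the polynomial $X^M+1$ is irreducible and $[\Q(\zeta):\Q]=M$.

\begin{lemma}\label{L-kron}
Let $G\in\Q[z_1,\dots,z_q]$ be non-zero and of degree less than $N$ in each variable. Then $G(\pv)\neq0$, and the coefficients of $G$ have heights at most $Mh(G(\pv))+2\log M$.
\end{lemma}

\begin{proof}
By the uniqueness of expansions in base $N$, we have $G(\pv)=\sum_{j=0}^{M-1}c_j\zeta^j$, where the $c_j$ are exactly the coefficients of $G$. So $G(\pv)\neq0$. The trace of $\zeta^j$ over $\Q$ vanishes for $0<|j|<M$, whence
\[
Mc_j=\Tr_{\Q(\zeta)/\Q}\big(\zeta^{-j}G(\pv)\big).
\]
The right-hand side is a sum of $M$ numbers of height $h(G(\pv))$.
\end{proof}

In particular $g(\pv)\neq0$, so evaluation at $\pv$ is a homomorphism $\vp_0:B\to\Q(\zeta)$. Put
\[
b_0:=2\,\big|\mathrm{Norm}_{\Q(\zeta)/\Q}\,g(\pv)\big| ,
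\]
and let $b$ be any positive multiple of $b_0$. Then $\zeta\in\EE$ by (a), and $g(\pv)\in\EE^*$ because $g(\pv)$ divides $b_0$ in $\Z[\zeta]$. Thus $\vp_0(B)\subseteq\EE$, and Section \ref{S-units} applies with the present $M$. For $P\in A_0$, the value $P(\pv)$ is an algebraic integer all of whose conjugates have absolute value at most $\|P\|$. Since $g$ and the $P_\beta$ are small, we obtain
\begin{equation}\label{params}
M\leq\La^{O(r)},\qquad H,\ h(g(\pv))\leq\La^{O(1)}h,\qquad\log b_0\leq\La^{O(r)}h .
\end{equation}

\section{Bounding the height and the exponent}\label{S-height}

\subsection{Results over number fields}
Let $L$ be a number field of degree $d_L$ and discriminant $\Delta_L$, and let $b\geq2$ be an integer. Let $S$ consist of the infinite places of $L$ and the prime ideals dividing $b$. Write $s:=|S|$, let $\OO_S$ be the ring of $S$-integers, and let $P_S$ be the largest norm of a prime ideal in $S$. The $S$-regulator satisfies
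\begin{equation}\label{reg}
R_S\leq|\Delta_L|^{1/2}(\log^*|\Delta_L|)^{d_L-1}\prod_{\fp\mid b}\log\mathrm{Norm}\,\fp ,
\end{equation}
where $\log^*a:=\max(1,\log a)$. See \cite[Lemma 3]{BuGy} together with Louboutin's bound as given in \cite[(59)]{GY}.

\begin{proposition}\label{P-GY}
If $u,\,1-u\in\OO_S^*$, then $h(u)\leq(16d_Ls)^{2s+6}P_SR_S(1+\log^*R_S)$.
\end{proposition}

\begin{proof}
This follows from Gy\H{o}ry and Yu \cite[Theorem 1]{GY}, with the constant as stated in \cite[Theorem A]{Gy19}.
\end{proof}

\begin{proposition}\label{P-ST}
Let $G\in\OO_S[X]$ have degree $n\geq2$ and no multiple zeros, and let $\gamma\in\OO_S\setminus\{0\}$. Let $\hat h$ be the sum of the heights of $\gamma$ and of the coefficients of $G$. If $G(\xi)=\gamma\eta^m$ with $\xi,\eta\in\OO_S$, where $\eta$ is neither $0$ nor a root of unity, then
\[
m\leq(10n^2s)^{40ns}|\Delta_L|^{6n}P_S^{n^2}\exp(11nd_L\hat h).
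\]
\end{proposition}

\begin{proof}
See \cite[Theorem 2.3]{BEGnf}, where the joint height of these numbers, which is at most $\hat h$, appears in place of $\hat h$.
\end{proof}

One estimate covers all the field parameters in these bounds.

\begin{lemma}\label{L-params}
Let $\nu\geq3$. Suppose that $d_L\leq\nu$ and that $L$ is unramified at the primes not dividing $b$. Then $(2\nu s)^s$, $P_S$, $|\Delta_L|$ and $R_S$ are at most $b^{O(\nu\log\nu)}$.
\end{lemma}

\begin{proof}
Let $w$ be the number of primes dividing $b$. Then $s\leq\nu(w+1)$, $2^w\leq b$, and $(w+1)^{w+1}\leq((w+1)!)^2\leq b^2$. This bounds $(2\nu s)^s$. Next, $\prod_{\fp\mid b}\mathrm{Norm}\,\fp\leq b^\nu$, which bounds both $P_S$ and the product in \eqref{reg}.

A prime ideal $\fp$ of ramification index $e$ divides the different to order at most $e-1+\ord_\fp e$; see \cite[Chapter III, (2.6)]{Ne}. Taking norms gives $\ord_p\Delta_L\leq\nu(1+\log\nu/\log p)$ for every prime number $p$. Hence $|\Delta_L|\leq\prod_{p\mid b}(p\nu)^\nu\leq b^\nu\nu^{\nu w}$, as required. The bound for $R_S$ now follows from \eqref{reg} and $(\log^*|\Delta_L|)^\nu\leq3\,\nu!\,|\Delta_L|$.
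\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition \ref{P-main}(ii)]
Take $\vp_0$ from Section \ref{S-spec} and $b:=mb_0$, so that $m\in\EE^*$. Let $u$ be an exceptional unit of degree at most $\nu=2m^2n^3DM$. Proposition \ref{P-GY} and Lemma \ref{L-params}, applied to $\Q(u)$, give $h(u)\leq b^{O(\nu\log\nu)}$. By \eqref{params} we have $\nu\leq m^2\La^{O(r)}$ and $\log b\leq\La^{O(r)}h\log m$. So we can take
\[
U=\exp\big((m\log m)^2\La^{O(r)}h\big).
\]
By Proposition \ref{P-units} and Lemma \ref{L-trace}, $h(\vp_0(\tau))\leq m\La^{O(1)}(H+U)$ for $\tau\in\TT$. The polynomial $g^E\tau$ takes the value $g(\pv)^E\vp_0(\tau)$ at $\pv$. By Lemma \ref{L-kron} and \eqref{params}, its coefficients have heights at most
\[
M\big(Eh(g(\pv))+m\La^{O(1)}(H+U)\big)+2\log M\leq\exp\big((m\log m)^2\La^{O(r)}h\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{m-alg}]
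Take the same $\vp_0$, any extension $\vp$, and $b:=b_0$. We use only Lemma \ref{L-data}, which does not require $m\in\EE^*$. It shows that $L=\Q(\vp(A))$ has degree at most $DM$ and is unramified outside $b$, and that $\vp(A)\subseteq\OO_S$. It also shows that $\vp(F)$ has $n$ distinct zeros and that $\vp(\delta)\neq0$.

Since $y$ is algebraic, $\vp(y)$ is a zero of its minimal polynomial over $\Z$, and so is neither $0$ nor a root of unity. Hence Proposition \ref{P-ST} applies to the image of \eqref{super} under $\vp$, with $\hat h\leq\La^{O(1)}h$. Lemma \ref{L-params} with $\nu=3DM$, together with \eqref{params}, gives
\[
\log m=O\big(n^2\nu\log\nu\log b_0+n\nu\hat h\big)\leq\La^{O(r)}h .
\]
This completes the proof of Theorem \ref{T3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} M. Aschenbrenner, \emph{Ideal membership in polynomial rings over the integers}, J. Amer. Math. Soc. 17 (2004), 407--441.

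\bibitem{Ba1} A. Baker, \emph{Contributions to the theory of Diophantine equations I}, Philos. Trans. Roy. Soc. London Ser. A 263 (1968), 173--191.

\bibitem{Ba2} A. Baker, \emph{Bounds for the solutions of the hyperelliptic equation}, Proc. Cambridge Philos. Soc. 65 (1969), 439--444.

\bibitem{BEGnf} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective results for hyper- and superelliptic equations over number fields}, Publ. Math. Debrecen 82 (2013), 727--756; arXiv:1301.7168.

\bibitem{BEG} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective results for Diophantine equations over finitely generated domains}, Acta Arith. 163 (2014), 71--100; arXiv:1301.7175.

\bibitem{Bi} Yu. Bilu, \emph{Effective analysis of integral points on algebraic curves}, Israel J. Math. 90 (1995), 235--252.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.

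\bibitem{BFRT} I. Borosh, M. Flahive, D. Rubin and B. Treybig, \emph{A sharp bound for solutions of linear Diophantine equations}, Proc. Amer. Math. Soc. 105 (1989), 844--846.

\bibitem{Br} B. Brindza, \emph{On the equation $f(x)=y^m$ over finitely generated domains}, Acta Math. Hungar. 53 (1989), 377--383.

\bibitem{BuGy} Y. Bugeaud and K. Gy\H{o}ry, \emph{Bounds for the solutions of unit equations}, Acta Arith. 74 (1996), 67--80.

\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective results for unit equations over finitely generated integral domains}, Math. Proc. Cambridge Philos. Soc. 154 (2013), 351--380; arXiv:1107.5756.

\bibitem{EGbook} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective Results and Methods for Diophantine Equations over Finitely Generated Domains}, London Math. Soc. Lecture Note Ser. 475, Cambridge Univ. Press, 2022.

\bibitem{Gy83} K. Gy\H{o}ry, \emph{Bounds for the solutions of norm form, discriminant form and index form equations in finitely generated integral domains}, Acta Math. Hungar. 42 (1983), 45--80.

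\bibitem{Gy84} K. Gy\H{o}ry, \emph{Effective finiteness theorems for polynomials with given discriminant and integral elements with given discriminant over finitely generated domains}, J. Reine Angew. Math. 346 (1984), 54--100.

\bibitem{Gy19} K. Gy\H{o}ry, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations II}, Publ. Math. Debrecen 94 (2019), 507--526; arXiv:1901.11289.

\bibitem{GY} K. Gy\H{o}ry and K. Yu, \emph{Bounds for the solutions of $S$-unit equations and decomposable form equations}, Acta Arith. 123 (2006), 9--41.

\bibitem{Ko} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

\bibitem{Ma} R. C. Mason, \emph{Diophantine Equations over Function Fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge Univ. Press, 1984.

\bibitem{Ne} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{ST} A. Schinzel and R. Tijdeman, \emph{On the equation $y^m=P(x)$}, Acta Arith. 31 (1976), 199--204.

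\bibitem{Sch} W. M. Schmidt, \emph{Thue's equation over function fields}, J. Austral. Math. Soc. Ser. A 25 (1978), 385--422.

\bibitem{Si26} C. L. Siegel (under the pseudonym X), \emph{The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\dots+k$}, J. London Math. Soc. 1 (1926), 66--68.

\bibitem{Si29} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no. 1.

\bibitem{Sil} J. H. Silverman, \emph{The $S$-unit equation over function fields}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 3--4.

\bibitem{Sto} W. W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) 32 (1981), 349--370.

\bibitem{Ve} J. V\'egs\H{o}, \emph{On superelliptic equations}, Publ. Math. Debrecen 44 (1994), 183--187.

\end{thebibliography}

\end{document}
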